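# Polynomial assignments without equivariant formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillemin, Sabatini and Zara determined when the equivariant cohomology of an equivariantly formal manifold with isolated fixed points equals its ring of polynomial assignments. We remove both hypotheses. When the closure of every stratum contains a fixed point, equality forces equivariant formality for tori of rank at most five, and in no higher rank. This follows from a sharp bound on the syzygy order of equivariant cohomology for closed manifolds with finitely many fixed points. For an arbitrary action, the assignment ring is the seminormalization of the reduced equivariant cohomology ring.

## 1. Introduction

Let $T$ be a torus of rank $r$. Cohomology has real coefficients, $R=H^*(BT)=S(\mathfrak t^*)$, and $\mathfrak m\subset R$ is the maximal graded ideal.

The *strata* of a closed $T$-manifold $M$ are the components $Z$ of the sets on which the infinitesimal stabilizer $\mathfrak t_Z$ is constant. A *polynomial assignment* [GGK, GSZ] is a family $f(Z)\in S(\mathfrak t_Z^*)$ with $f(Z')=f(Z)|_{\mathfrak t_{Z'}}$ whenever $Z\subset\overline{Z'}$. Restricting classes to orbits gives a homomorphism to the ring of assignments,
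$$\gamma\colon H_T^*(M)\to\mathcal A_T(M),$$
which is zero in odd degrees.

We say that $M$ has *GKM weights* if $M^T$ is finite and the weights at each fixed point are pairwise linearly independent. It is *equivariantly formal* if $H_T^*(M)$ is free over $R$. It is a *GKM space* if both conditions hold.

A finitely generated $R$-module $E$ is a *$j$-th syzygy* if there is an exact sequence $0\to E\to F_1\to\dots\to F_j$ with finitely generated free $F_i$. First syzygies are the torsion-free modules, and second syzygies are the reflexive ones.

### Previous results

- If $M$ is oriented and equivariantly formal and $M^T$ is finite, then $\gamma$ is bijective if and only if $M$ is a GKM space [GSZ, Theorems 1.1 and 4.3].
- Goertsches and Mare [GM] gave a GKM presentation of $\mathcal A_T$ under a connectivity assumption, which they verified for equivariantly formal actions.
- Allday, Franz and Puppe [AFP1] showed that the Chang–Skjelbred lemma holds exactly when $H_T^*$ is reflexive. They also showed, for closed oriented $M$, that $H_T^*(M)$ is free if it is a $j$-th syzygy and $r\le 2j$.
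- Franz [F1] proved this bound sharp, following examples of Franz and Puppe [FP]. These examples have fixed sets of positive dimension. For effective actions with connected isotropy groups on closed oriented manifolds of dimension $2r$, torsion-free implies free [F2].

To my knowledge, no closed orientable manifold with finite fixed set and torsion-free but non-free equivariant cohomology was known.

### New results

We replace equivariant formality by a condition on the stratification alone:

$(*)$ *The closure of every stratum contains a fixed point.*

It holds for all equivariantly formal actions. It ensures that an assignment is determined by its values on $M^T$.

**Theorem 1.** *Let $M$ be a closed connected oriented $T$-manifold satisfying $(*)$.*

*(a) The map $\gamma$ is bijective if and only if $M$ has GKM weights and $H_T^*(M)$ is reflexive.*

*(b) If $r\le5$, then $\gamma$ is bijective if and only if $M$ is a GKM space.*

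*(c) For every $r\ge6$ there is such an $M$, of dimension $2r+2$ and with effective action, for which $\gamma$ is bijective although $M$ is not equivariantly formal.*

The "if" direction of (a) follows directly from [AFP1]. What is new is its converse, together with (b) and (c). A GKM graph with non-free graph cohomology cannot come from a GKM space (see [GKZ] for such graphs). Part (c) shows that a non-free graph cohomology ring can nevertheless be the equivariant cohomology of a closed manifold.

Parts (b) and (c) rest on the case $j=2$ of the next theorem.

**Theorem 2.** *Let $j\ge1$.*

*(a) Let $M$ be a closed connected oriented $T$-manifold with $M^T$ finite. If $H_T^*(M)$ is a $j$-th syzygy and $r\le2j+1$, then $H_T^*(M)$ is free.*

*(b) For every $r\ge2j+2$ there is a closed connected oriented effective $T$-manifold of dimension $2r+2$, with GKM weights, whose equivariant cohomology is a $j$-th syzygy but not a $(j+1)$-th syzygy.*

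The examples have connected isotropy groups. By the result of [F2] above, their dimension is the least possible among such actions with finite fixed set.

With no hypothesis at all, the relation between the two rings sought in [GGK] is as follows.

**Theorem 3.** *For every closed $T$-manifold $M$, the kernel of $\gamma$ is the set of nilpotent elements, and $\mathcal A_T(M)$ is the seminormalization of $H_T^*(M)/\ker\gamma$. In particular, $\gamma$ is bijective if and only if $H_T^*(M)$ is a seminormal ring.*

Finally, Theorem 4 in Section 6 extends the explicit description of the image of $\gamma$ in [GSZ, Theorem 7.14].

## 2. Tools

All spaces below are compact manifolds or compact semialgebraic sets. For a $T$-space $X$, let $X_p$ be the union of the orbits of dimension at most $p$. This filtration gives a spectral sequence
$$E_1^{p,q}=H_T^{p+q}(X_p,X_{p-1})\Rightarrow H_T^{p+q}(X).$$
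Its first page is the *Atiyah–Bredon complex* $AB^p(X)=E_1^{p,*}$.

Equivariant homology $H^T_*(X)$ is the homology of the $R$-dual of the singular Cartan model. Quasi-isomorphisms of Cartan models dualize [AFP1, §3]. Thus $H^T_*$ has excision and Thom isomorphisms, and it is invariant under equivariant maps that are isomorphisms on ordinary cohomology.

We use the following results.

**(A1)** [AFP1, Theorem 1.1] $H_T^*(X)$ is a $j$-th syzygy if and only if $0\to H_T^*(X)\to AB^0\to AB^1\to\cdots$ is exact at all positions $\le j-2$. Here $H_T^*(X)$ has position $-1$.

**(A2)** [AFP1, Theorem 1.2] $H^p(AB(X))\cong\operatorname{Ext}^p_R(H^T_*(X),R)$ as graded modules.

**(A3)** [AFP1, AFP2] For a compact oriented $T$-manifold $W$ of dimension $n$, we have $H_T^*(W,\partial W)\cong H^T_{n-*}(W)$.

**(S)** [BV, §16E] A module $E$ is a $j$-th syzygy if and only if $\operatorname{depth}E_{\mathfrak p}\ge\min(j,\operatorname{ht}\mathfrak p)$ for all primes $\mathfrak p$.

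By (S), $j$-th syzygies are closed under extensions. For $j\le r$ they have projective dimension at most $r-j$, and a graded module that is free at all primes $\mathfrak p\ne\mathfrak m$ is a $j$-th syzygy exactly when its depth is at least $j$.

We also use a standard argument of Atiyah and Bott.

**(P)** Let $K\subset T$ be a subtorus and $Y$ a component of $M^K$. The normal bundle of $Y$ has an invariant complex structure, so $Y$ is orientable if $M$ is. The push-forward $i_*\colon H_T^*(Y)\to H_T^*(M)$ produces classes that vanish on $M\setminus Y$, and $i^*i_*$ is multiplication by the Euler class. In $H_T^*(Y)\cong H^*_{T/K}(Y)\otimes S(\mathfrak k^*)$, the component of the Euler class in $1\otimes S(\mathfrak k^*)$ is the product of the normal $K$-weights, which is nonzero. Hence the Euler class is not a zero divisor, and $i_*$ is injective.

## 3. The isomorphism criterion and the rank bound

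The first lemma derives the connectivity assumption of [GM] from torsion-freeness.

**Lemma 3.1.** *Let $M$ be closed, connected and oriented, with $H_T^*(M)$ torsion-free. Let $Y$ be a component of $M^K$ for a subtorus $K$. Then $H_T^*(Y)$ is torsion-free, $Y^T\neq\emptyset$, and $Y_1$ is connected. In particular, $(*)$ holds.*

*Proof.* The first claim follows from (P), and the second from the localization theorem. Since $Y$ satisfies the same hypotheses as $M$, it remains to prove that $M_1$ is connected. We use induction on $\dim M$.

After dividing $T$ by the largest subtorus that acts trivially, we may assume that generic orbits have dimension $r$. If $r\le1$, then $M_1=M$. So let $r\ge2$.

The set $M_{r-1}$ is a finite union of proper submanifolds $Y$ as in the statement. Each of its components therefore contains a fixed point, so $H_T^0(M_{r-1},M_{r-2})=0$.

A torsion-free module has projective dimension less than $r$. By (A2) and (A3), $H^r(AB(M))=0$. Thus
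$$H_T^0(M_{r-1},M_{r-2})\to H_T^1(M,M_{r-1})$$
is onto. It follows that $H^1_T(M,M_{r-1})=0$, so $M_{r-1}$ is connected.

If two of the submanifolds $Y$ meet, then each component of their intersection is again a component of the fixed set of a subtorus. Hence they share a fixed point. Each $Y_1$ is connected by induction, so $M_1=\bigcup Y_1$ is connected. ∎

**Proof of Theorem 1(a).** Suppose first that $M$ has GKM weights. Let $K$ be a subtorus of codimension one. By $(*)$, each positive-dimensional component of $M^K$ contains a fixed point. It is thus an orientable surface with a nontrivial circle action and a fixed point, that is, a sphere. Therefore
$$\mathcal G:=H^0(AB(M))=\{f\in R^{M^T}:\ \alpha\mid f(p)-f(q)\text{ for each such sphere}\},$$
where $p,q$ are the poles of the sphere and $\alpha$ is its weight.

By $(*)$, restriction to $M^T$ embeds $\mathcal A_T(M)$ in $\mathcal G$. By (A1), the composite
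$$H_T^*(M)\xrightarrow{\gamma}\mathcal A_T(M)\hookrightarrow\mathcal G\tag{3.1}$$
is bijective exactly when $H_T^*(M)$ is reflexive. This proves the "if" direction.

Conversely, let $\gamma$ be bijective. By $(*)$, $\mathcal A_T(M)$ embeds in a free module, so $H_T^*(M)$ is torsion-free. If a component of $M^T$ had positive dimension, the push-forward of its top ordinary cohomology class would be nonzero by (P) and would vanish on every orbit. Hence $M^T$ is finite.

Next we use the delta classes of [GSZ]. Let $\alpha_1,\dots,\alpha_n$ be the weights at $p\in M^T$, and let $\beta_1,\dots,\beta_k$ represent their proportionality classes. If $Z\ne\{p\}$ is a stratum with $p\in\overline Z$, then some $\beta_i$ vanishes on $\mathfrak t_Z$. So the value $\prod\beta_i$ at $p$ and zero on all other strata define an assignment. It lies in the image of $\gamma$, so the localization formula gives $\prod\beta_i/\prod\alpha_i\in R$. Thus $k=n$, and $M$ has GKM weights.

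Finally, let $f\in\mathcal G$ and let $Z$ be a stratum. By Lemma 3.1, any two fixed points of $\overline Z$ are joined by a chain of spheres in $\overline Z$. The weights of these spheres vanish on $\mathfrak t_Z$. So $f(p)|_{\mathfrak t_Z}$ is independent of the fixed point $p\in\overline Z$, and these restrictions define an assignment. Hence $\mathcal A_T(M)=\mathcal G$. The composite (3.1) is then bijective, and $H_T^*(M)$ is reflexive. ∎

**Proof of Theorem 2(a).** We may assume $j<r$. Put $H=H_T^*(M)$. Being torsion-free, $H$ embeds in $H_T^*(M^T)$. So $H$ is concentrated in even degrees, $\dim M$ is even, and $E_\infty^{p,*}=0$ for $p>0$.

By (A2) and (A3), $E_2^{p,*}$ is $\operatorname{Ext}^p_R(H,R)$ up to an even shift. Hence $E_2^{p,q}=0$ for odd $q$, which forces $d_2=0$. Also $E_2^{p,*}=0$ for $p>r-j$.

If $j\ge2$, then (A1) shows that no differential $d_s$ with $s\geq2$ leaves column $0$, and that $E_2^{p,*}=0$ for $1\le p\le j-2$. Thus, for every $j\ge1$, a nonzero $d_s$ with $s\ge2$ must join two columns in the interval $[j-1,r-j]$.

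This interval has length $r-2j+1\le2$. Since $d_2=0$, we get $E_2=E_\infty$. Therefore $\operatorname{Ext}^p_R(H,R)=0$ for all $p>0$, and $H$ is free. ∎

Theorem 1(b) follows from Theorems 1(a) and 2(a). Theorem 1(c) follows from Theorem 1(a), Lemma 3.1 and the case $j=2$ of Theorem 2(b), which we prove next.

## 4. The examples

We construct a space $X$ whose equivariant cohomology and homology are both $j$-th syzygies, and then double a neighbourhood of it. The space is built from two pieces. For $j\geq 2$, each piece has a single torsion class in cohomology, and a real blow-up in codimension three cancels these two classes against each other.

Subsets of $(S^2)^r$ were used to produce syzygies in [AFP1, §6]. The decomposition in Lemma 4.2 is in the spirit of [F2]. The cancellation resembles the linking differentials of [AL].

Let $S^2=\{(z,x)\in\mathbb C\times\mathbb R:|z|^2+x^2=1\}$. Let $T=(S^1)^r$ act on $N=(S^2)^r$ by rotating $z_i$ with weight $t_i$. Put $I=[-1,1]$. The orbit map $\pi\colon N\to I^r$ records the $x_i$. It has a continuous section $\iota$, given by $z_i=\sqrt{1-x_i^2}$.

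### 4.1. The building blocks

For $u\in\mathbb R^r$ let
$$F(u)=\Big\{x\in I^r:\langle u,x\rangle=\sum|u_i|\Big\}.$$
This is the face of the cube on which $x_i=\operatorname{sign}u_i$ whenever $u_i\ne0$.

Call a subspace $L\subset\mathbb R^r$ of dimension $d\ge1$ *generic* if any $d$ coordinate functions are linearly independent on $L$. For such $L$ put
$$\Sigma(L)=\bigcup_{0\ne u\in L}F(u),\qquad Y(L)=\pi^{-1}(\Sigma(L)).$$
Then $\Sigma(L)$ is a subcomplex of the cube of dimension at most $d-1$. It is the classical shadow boundary of the projection of the cube to $L$.

**Lemma 4.1.** *For a convex polytope $P\subset I^r$ let $C_P=\{u\in L:F(u)\cap P\ne\emptyset\}$. Then $\Sigma(L)\cap P$ has the cohomology of $C_P\setminus0$. In particular, $\Sigma(L)$ has the cohomology of $S^{d-1}$, and its intersection with any proper face of $I^r$ is empty or acyclic.*

*Proof.* If a convex cone $C$ is not a linear subspace, then $C\setminus0$ is contractible: contract linearly to some $c\in C$ with $-c\notin C$.

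Consider the compact set of pairs $(u,x)$ with $u\in L$, $|u|=1$ and $x\in F(u)\cap P$. It projects onto the unit vectors of $C_P$ with convex fibres. It also projects onto $\Sigma(L)\cap P$. The fibre over $x$ consists of the unit vectors in $\{u\in L:x\in F(u)\}$, which is a nonzero convex cone containing no line. So this fibre is contractible too. The Vietoris–Begle theorem gives the first claim. For $P=I^r$ we have $C_P=L$.

Now let $P=\{x:x_i=\epsilon_i\text{ for }i\in J\}$ be a proper face. Then
$$C_P=\{u\in L:\epsilon_iu_i\ge0\text{ for }i\in J\}.$$
Suppose this cone were a nonzero subspace. Then a nonzero vector of $L$ would vanish on $J$, so $|J|<d$. The coordinates in $J$ would be independent on $L$, and $C_P$ would contain a vector $c$ with $\epsilon_ic_i>0$ for all $i\in J$. But then $-c\notin C_P$, a contradiction. So $C_P\setminus 0$ is empty or contractible. ∎

**Lemma 4.2.** *Let $L$ be generic of dimension $d$, and write $Y=Y(L)$ and $\Sigma=\Sigma(L)$.*

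*(i) $H^T_*(Y)$ is an $(r-d+1)$-th syzygy concentrated in even degrees.*

*(ii) If $d\ge2$, the torsion submodule of $H_T^*(Y)$ is $\pi^*H^{d-1}(\Sigma)\cong R/\mathfrak m$. The quotient $\Lambda_d$ is a $d$-th syzygy of depth $d$, concentrated in even degrees.*

*Proof.* For $d=1$ the space $Y$ consists of two fixed points. Let $d\ge2$.

For a face $G$ put $R_G=R/(t_i:x_i\text{ is not constant on }G)$. Then
$$AB^p(Y)=\bigoplus_{G\subset\Sigma,\ \dim G=p}R_G .$$
The generators are pulled back from cellular cochains of $\Sigma$. So the differential is the cellular coboundary combined with the projections $R_G\to R_{G'}$ for $G\subset G'$.

This complex splits according to monomials in the $t_i$. A monomial with support $J$ contributes the cellular cochain complex of
$$\{x\in\Sigma:|x_i|=1\text{ for }i\in J\}.$$
For $J\ne\emptyset$ this set is a disjoint union of acyclic complexes, by Lemma 4.1. For $J=\emptyset$ it is $\Sigma$. So the only cohomology of $AB(Y)$ in a positive position is $H^{d-1}(AB(Y))=R/\mathfrak m$.

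By (A2), $H^T_*(Y)$ is free away from $\mathfrak m$ and has projective dimension $d-1$. It is thus an $(r-d+1)$-th syzygy. In particular it embeds in its double dual. Its dual is $H^0(AB(Y))\subset H_T^*(Y^T)$, which is even. This proves (i).

By the spectral sequence, the kernel of $H_T^*(Y)\to H_T^*(Y^T)$ is a quotient of $H^{d-1}(AB(Y))=R/\mathfrak m$. It contains $\pi^*H^{d-1}(\Sigma)$, which is nonzero because of the section $\iota$. So the spectral sequence degenerates at $E_2$, this kernel is the torsion submodule, and $\Lambda_d=H^0(AB(Y))$.

We obtain an exact sequence
$$0\to\Lambda_d\to AB^0\to\dots\to AB^{d-1}\to R/\mathfrak m\to0,$$
in which $\operatorname{pd}AB^p\le p$. Split it into sequences $0\to Z^p\to AB^p\to Z^{p+1}\to0$, with $Z^0=\Lambda_d$ and $Z^d=R/\mathfrak m$.

Since $\operatorname{pd}Z^d=r\ge d$, descending induction gives $\operatorname{pd}Z^p=r-d+p$. At a prime $\mathfrak p\ne\mathfrak m$ we have $Z^d_{\mathfrak p}=0$, and descending induction gives $\operatorname{pd}Z^p_{\mathfrak p}\le p$. So $\Lambda_d$ has depth $d$ and is free away from $\mathfrak m$. ∎

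### 4.2. The space $X$

Fix $j\ge1$ and $r\ge2j+2$, so that $j+3\le r$. Write points of $\mathbb R^r=\mathbb R^3\times\mathbb R^{r-3}$ as $(x',y)$.

Choose a generic $L^+\subset\mathbb R^r$ of dimension $j+3$. Then $L^0=\{w:(0,w)\in L^+\}\subset\mathbb R^{r-3}$ is generic of dimension $j$. For a general linear map $\lambda\colon L^0\to\mathbb R^3$, the graph $L^-=\{(\lambda w,w):w\in L^0\}\subset\mathbb R^r$ is also generic of dimension $j$.

Write $\Sigma^+,\Sigma^0,\Sigma^-$ for the corresponding complexes, and put $Y^\pm=Y(L^\pm)$. The definitions give
$$\Sigma^-\subset I^3\times\Sigma^0\subset\Sigma^+,\qquad \Sigma^+\cap\big((-1,1)^3\times I^{r-3}\big)=(-1,1)^3\times\Sigma^0.\tag{4.1}$$

Put
$$Q=\{(sx',y):(x',y)\in\Sigma^-,\ 0\le s\le1\},\qquad B=\pi^{-1}(Q)\subset Y^+.$$
The set $Q$ is a finite union of convex polytopes. It deformation retracts onto $Q_0=\{0\}\times\Sigma^0$.

**Lemma 4.3.** *The inclusion $Y^-\subset B$ is an isomorphism on cohomology, and hence on $H_T^*$ and $H^T_*$.*

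*Proof.* Write $\pi$ also for the orbit map of $(S^2)^{r-3}$. Let
$$\widetilde Q=\{(x',n)\in I^3\times(S^2)^{r-3}:(x',\pi(n))\in Q\},$$
and define $\widetilde\Sigma\subset\widetilde Q$ in the same way from $\Sigma^-$. Both project onto $\pi^{-1}(\Sigma^0)$.

The fibres of $\widetilde Q$ are star-shaped. The fibre of $\widetilde\Sigma$ over $n$ is $\Sigma^-\cap P$, where $P=I^3\times\{\pi(n)\}$. Here $C_P\cong\{w\in L^0:\pi(n)\in F(w)\}$ is a nonzero convex cone containing no line. So this fibre is acyclic by Lemma 4.1.

By Vietoris–Begle, $H_c^*(\widetilde Q\setminus\widetilde\Sigma)=0$. Since $Q\setminus\Sigma^-\subset(-1,1)^3\times\Sigma^0$, we have $B\setminus Y^-\cong(S^1)^3\times(\widetilde Q\setminus\widetilde\Sigma)$. Hence $H^*(B,Y^-)=0$. ∎

Let $T$ act on $\mathbb R^3=\mathbb C\times\mathbb R$ with weight $t_1+t_2$. Denote the unit sphere by $\mathbb S$ and the closed unit ball by $\mathbb D$. Define an equivariant map
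$$\sigma\colon N\to\mathbb C\times\mathbb R,\qquad \sigma=\big(z_1z_2(x_1+ix_2),\ x_3+2x_1^2+2x_2^2\big).$$
If $z_1z_2=0$, the second component is at least $1$. So $\sigma$ vanishes exactly where $x'=0$. By (4.1), its zero set in $Y^+$ is $\pi^{-1}(Q_0)\subset B$. Define
$$X=(B\times\mathbb S)\ \cup\ \{(n,v)\in Y^+\times\mathbb S:\sigma(n)\in\mathbb R_{\ge0}\,v\}.$$
The projection $X\to Y^+$ has fibre $\mathbb S$ over $B$ and is one-to-one elsewhere. In particular $X$ is connected.

**Proposition 4.4.** *Both $H^T_*(X)$ and $H_T^*(X)$ are $j$-th syzygies, and $H_T^*(X)$ has depth exactly $j$.*

*Proof.* **Step 1: exact sequences.** Let $\widehat X=X\cup(B\times\mathbb D)$. The projection $\widehat X\to Y^+$ has contractible fibres, so it is a cohomology isomorphism. By excision, the pair $(\widehat X,X)$ can be replaced by $B\times(\mathbb D,\mathbb S)$. The Thom isomorphism then gives long exact sequences
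$$\cdots\to H_T^{q-3}(B)\xrightarrow{\delta}H_T^q(Y^+)\to H_T^q(X)\to H_T^{q-2}(B)\to\cdots,\tag{4.2}$$
$$\cdots\to H^T_{q-2}(B)\to H^T_q(X)\to H^T_q(Y^+)\to H^T_{q-3}(B)\to\cdots.\tag{4.3}$$

**Step 2: homology.** By Lemmas 4.2(i) and 4.3, the map $H^T_q(Y^+)\to H^T_{q-3}(B)$ vanishes for parity reasons. So $H^T_*(X)$ is an extension of an $(r-j-2)$-th syzygy by an $(r-j+1)$-th syzygy. Since $r-j-2\ge j$, it is a $j$-th syzygy.

**Step 3: there is $\eta\in H^{j-1}(Q)$ with $\delta(\pi^*\eta)\ne0$.** Put
$$X'=\{(x,v)\in\Sigma^+\times\mathbb S:\sigma(\iota x)\in\mathbb R_{\ge0}\,v\},\qquad \widehat X'=X'\cup(Q_0\times\mathbb D).$$
Through $\iota$, this is a non-invariant subpair of $(\widehat X,X)$. Step 1 applies to it in ordinary cohomology. Restriction gives a commutative diagram with exact bottom row:
$$\begin{array}{ccccc}
H_T^{j-1}(B)&\xrightarrow{\ \delta\ }&H_T^{j+2}(Y^+)\\
\downarrow&&\downarrow\\
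H^{j-1}(Q_0)&\xrightarrow{\ \delta'\ }&H^{j+2}(\Sigma^+)&\longrightarrow&H^{j+2}(X').
\end{array}$$
The left arrow maps $\pi^*H^{j-1}(Q)$ onto $H^{j-1}(Q_0)$, and $H^{j+2}(\Sigma^+)=\mathbb R$. So it suffices to show that $H^{j+2}(X')=0$.

The vector $\sigma(\iota x)=\sigma_0(x')$ depends only on $x'$. It vanishes only at $x'=0$, and $\sigma_0(x')=x'+O(|x'|^2)$. Consider the map
$$(x',y,s)\mapsto\Big((sx',y),\ \frac{\sigma_0(sx')}{|\sigma_0(sx')|}\Big),$$
extended to $s=0$ by $((0,y),x'/|x'|)$. It is a continuous bijection, hence a homeomorphism, from $\partial I^3\times\Sigma^0\times[0,1]$ onto the part of $X'$ over $I^3\times\Sigma^0$.

By (4.1), the rest of $X'$ is attached to this cylinder along $s=1$. Thus $X'$ deformation retracts onto a copy of $\Sigma^+\cap(\partial I^3\times I^{r-3})$.

This set is covered by the six subcomplexes $\Sigma^+\cap\{x_i=\pm1\}$, $i=1,2,3$. By Lemma 4.1 all their nonempty intersections are acyclic, and no four of them meet. The nerve has dimension at most two, so $H^q(X')=0$ for $q\ge3$. As $j+2\ge3$, Step 3 follows.

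**Step 4: cohomology.** The map $\delta$ has odd degree, while its source and target are even modulo torsion. So its image is torsion. By Step 3 and Lemma 4.2(ii), its image is the entire one-dimensional torsion submodule of $H_T^*(Y^+)$. Up to a degree shift, (4.2) therefore gives
$$0\to\Lambda_{j+3}\to H_T^*(X)\to\ker\delta\to0.\tag{4.4}$$

If $j\ge2$, the class $\pi^*\eta$ vanishes at the fixed points, so it spans the torsion submodule of $H_T^*(B)$. Then $H_T^*(B)=\mathbb R\,\pi^*\eta\oplus\ker\delta$, and $\ker\delta\cong\Lambda_j$.

If $j=1$, then $\delta$ is a surjection from $R^2$ onto $R/\mathfrak m$, and $\ker\delta\cong R\oplus\mathfrak m$.

In both cases $\ker\delta$ is a $j$-th syzygy of depth $j$. The module $\Lambda_{j+3}$ is a $(j+3)$-th syzygy. By (4.4) and the depth lemma, $H_T^*(X)$ is a $j$-th syzygy of depth $j$. ∎

### 4.3. Proof of Theorem 2(b)

The set $X\subset N\times\mathbb S$ has the form $\bigcup_a\bigcap_b\{\varphi_{ab}\ge0\}$ for finitely many invariant polynomials $\varphi_{ab}$. Indeed, $Q$ and $\Sigma^+$ are finite unions of polytopes, and the condition $\sigma\in\mathbb R_{\ge0}v$ says that $\langle\sigma,v\rangle\ge0$ and $\langle\sigma,v\rangle^2\ge|\sigma|^2$. Hence
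$$g=\prod_a\sum_b\max(0,-\varphi_{ab})^3$$
is a nonnegative invariant semialgebraic $C^2$ function on $N\times\mathbb S$ with zero set $X$.

Being semialgebraic, $g$ has finitely many critical values. Choose $\varepsilon>0$ so that none lies in $(0,3\varepsilon]$. The gradient flow shows that the inclusions among the sets $\{g\le c\}$, $0<c\le3\varepsilon$, are homotopy equivalences. Their intersection is $X$. By continuity of Čech cohomology, $X\subset\{g\le\varepsilon\}$ is a cohomology isomorphism.

By $C^1$ approximation and averaging, choose a smooth invariant function $h$ with $|h-g|<\varepsilon$ everywhere and $dh(\nabla g)>0$ on $\{\varepsilon\le g\le3\varepsilon\}$. Then $2\varepsilon$ is a regular value of $h$. The compact manifold $W=\{h\le2\varepsilon\}$ deformation retracts onto $\{g\le\varepsilon\}$ along $-\nabla g$.

Thus $X\subset W$ is an isomorphism on $H^*$, $H_T^*$ and $H^T_*$. In particular $W$ is connected. Also $W\ne N\times\mathbb S$, because $H_T^*(W)$ is not free. So $\partial W\neq\emptyset$.

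Let
$$M=\{(w,s)\in(N\times\mathbb S)\times\mathbb R:h(w)+s^2=2\varepsilon\}$$
be the double of $W$. It is a closed connected oriented effective $T$-manifold of dimension $2r+2$. Its isotropy groups occur in $N\times\mathbb S$, so they are connected.

The fixed points of $N\times\mathbb S$ are isolated, hence critical for $h$, so none lies on $\partial W$. Therefore $M^T$ is finite, and the weights at each fixed point are, up to sign,
$$t_1,\ \dots,\ t_r,\ t_1+t_2 .$$
These are pairwise linearly independent.

The folding retraction $M\to W$, excision and (A3) give
$$H_T^*(M)\cong H_T^*(W)\oplus H_T^*(W,\partial W)\cong H_T^*(X)\oplus H^T_{2r+2-*}(X).$$
By Proposition 4.4, this is a $j$-th syzygy of depth $j<r$. So it is not a $(j+1)$-th syzygy. This completes the proofs of Theorems 1 and 2. ∎

## 5. Proof of Theorem 3

A reduced commutative ring is *seminormal* if, whenever $b^3=c^2$, there is an $a$ with $a^2=b$ and $a^3=c$. An extension of rings is *subintegral* if it is integral, bijective on prime spectra, and an isomorphism on all residue fields. By Swan [Sw], a reduced ring has a seminormal subintegral extension, unique up to isomorphism. This is its *seminormalization*. The argument below is modelled on Quillen's stratification theorem [Qu].

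**The kernel.** Write $\mathcal A=\mathcal A_T(M)$. It is a subring of $\prod_ZS(\mathfrak t_Z^*)$, so it is reduced, and $\gamma$ kills nilpotent elements. Conversely, if $\gamma(a)=0$, then $a$ vanishes on a tubular neighbourhood of each orbit. If $m$ such neighbourhoods cover $M$, then $a^m=0$.

**Seminormality.** Suppose $b^3=c^2$ in $\mathcal A$. Each $S(\mathfrak t_Z^*)$ is factorial, so it contains a unique $a(Z)$ with $a(Z)^2=b(Z)$ and $a(Z)^3=c(Z)$. By uniqueness, the $a(Z)$ are compatible with restriction. So $\mathcal A$ is seminormal.

**Subintegrality.** The rings $\operatorname{im}\gamma\subset\mathcal A\subset\prod_ZS(\mathfrak t^*_Z)$ are finite over $R$. By lying over, $\operatorname{Spec}\mathcal A\to\operatorname{Spec}(\operatorname{im}\gamma)$ is onto, and every prime of $\mathcal A$ has the form
$$\mathfrak P(Z,\mathfrak p)=\{f:f(Z)\in\mathfrak p\,S(\mathfrak t_Z^*)\},$$
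where $\mathfrak p\subset R$ is a prime containing $\ker(R\to S(\mathfrak t_Z^*))$. Since $\mathcal A/\mathfrak P(Z,\mathfrak p)=R/\mathfrak p$, the residue field extensions are trivial.

It remains to prove injectivity on spectra. Suppose $\mathfrak P(Z,\mathfrak p)$ and $\mathfrak P(Z',\mathfrak p')$ have the same contraction to $\operatorname{im}\gamma$. Contracting to $R$ gives $\mathfrak p=\mathfrak p'$. Let $K$ be the subtorus whose Lie algebra is the common kernel of the rational linear forms in $\mathfrak p$. Then $\mathfrak k\subset\mathfrak t_Z\cap\mathfrak t_{Z'}$ and $\ker(R\to S(\mathfrak k^*))\subset\mathfrak p$.

Let $Y$ be the component of $M^K$ containing $Z$, and consider the class $i_*1$ from (P). Modulo $\mathfrak p$, its value at $Z$ is a product of rational linear forms that are nonzero on $\mathfrak k$. None of these lies in $\mathfrak p$, so $\gamma(i_*1)\notin\mathfrak P(Z,\mathfrak p)$. Hence $\gamma(i_*1)\notin\mathfrak P(Z',\mathfrak p)$, which forces $Z'\subset Y$.

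Both $Z$ and $Z'$ now lie in the closure of the open dense stratum of $Y$. So $f(Z)|_{\mathfrak k}=f(Z')|_{\mathfrak k}$ for every assignment $f$, and the two primes coincide. ∎

## 6. An explicit description of the image

Let $M$ be closed, connected and oriented, with $M^T$ finite. Let $Y$ be a component of $M^K$ of dimension $2d>0$, where $K$ is a subtorus of codimension one.

Choose a splitting $T\cong K\times T/K$ and write $R=R'[\alpha]$, where $R'=S(\mathfrak k^*)$ and $\ker\alpha=\mathfrak k$. The Euler class of $Y$ at $p\in Y^T$ is $\epsilon_p\alpha^d$ for a nonzero real number $\epsilon_p$. For an assignment $f$, write $f(p)=\sum_if_i(p)\alpha^i$ with $f_i(p)\in R'$.

**Theorem 4.** *Suppose that $H_T^*(M)$ is reflexive. Suppose also that each such $Y$ has a class $c\in H^2_{T/K}(Y)$ such that the image of $c^i$ spans $H^{2i}(Y)$ whenever $2i<d$. Write $c|_p=c_p\alpha$. Then an assignment $f$ lies in the image of $\gamma$ if and only if the following hold for every $Y$ and every $0\le i<d$.*

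1. *If $2i<d$, there is a polynomial $P\in R'[s]$ of degree at most $i$ with $f_i(p)=P(c_p)$ for all $p\in Y^T$.*
2. *If $2i\ge d$, then $\sum_{p\in Y^T}f_i(p)\,c_p^{\,l}/\epsilon_p=0$ for $0\le l\le d-1-i$.*

*Proof.* By (A1) and Lemma 3.1, $f$ lies in the image of $\gamma$ if and only if $f|_{Y^T}$ extends to a class on $Y$ for every $Y$. We have $H_T^*(Y)=R'\otimes H^*_{T/K}(Y)$. By Lemma 3.1, $H^*_{T/K}(Y)$ is torsion-free, hence free, over $\mathbb R[\alpha]$.

Let $V_i\subset\mathbb R^{Y^T}$ consist of the vectors $a$ such that $a\alpha^i$ extends to $Y$. Then $f|_{Y^T}$ extends exactly when $f_i\in R'\otimes V_i$ for all $i$. Freeness gives $\dim V_i=b_0(Y)+b_2(Y)+\dots+b_{2i}(Y)$, and $V_i=\mathbb R^{Y^T}$ for $i\ge d$.

By the localization formula, $V_i$ and $V_{d-1-i}$ are orthogonal for the nondegenerate form $\sum_pa_pa'_p/\epsilon_p$. By Poincaré duality their dimensions are complementary. Hence $V_i=V_{d-1-i}^\perp$.

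For $2i<d$, the hypothesis says that $V_i$ is spanned by the vectors $(c_p^{\,l})_p$ with $0\le l\le i$. This gives condition 1. For $2i\ge d$ we have $2(d-1-i)<d$, and taking orthogonal complements gives condition 2. ∎

For a Hamiltonian action, take $c$ to be the equivariant symplectic class of $Y$. The hypothesis then reads $b_{2i}(Y)=1$ for $2i<d$. This includes the case $\dim Y\le4$ of Goldin and Holm [GH] and the case $|Y^T|=d+1$ of [GSZ, Theorem 7.14]. For even $d$ it allows any middle Betti number.

The expansion in powers of $\alpha$ is needed when $r\ge2$. Let one circle act on each factor of $\mathbb{CP}^3\times\mathbb{CP}^1$, with isolated fixed points, and let $\alpha,\beta$ be the corresponding generators of $R$. The assignment equal to $\alpha\beta^2$ at one fixed point and zero elsewhere satisfies the conditions of [GSZ, Theorem 7.14] as literally stated. The localization formula on $\mathbb{CP}^3$ shows that it is not in the image of $\gamma$.
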